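# Homotopy balanced infinitesimal bialgebras and mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quesney constructed surjections of dg properads $\mathsf{pCY}\twoheadrightarrow\Omega(\mathsf{BIB}^{¡})\twoheadrightarrow\mathsf{DPois}_\infty$. We identify the homology of the middle term, in every arity and loop order, with the homology of mapping class groups with coefficients in an explicit module. We determine exactly in which arities and loop orders $\mathsf{BIB}$ fails to be Koszul, and we find the top nonzero homological degree in each loop order. On homology, the first surjection is nonzero in every loop order, while the second vanishes outside the associative operad. As a consequence, the Emprin–Takeda properad $\mathcal Y$ is not Koszul.

## 1. Introduction

### 1.1 The objects

Fix a field $k$ of characteristic zero and an integer $d$. A *ribbon quiver* of arity $(m,n)$ is a connected directed ribbon graph without directed cycles, with $m$ labelled output legs and $n$ labelled input legs. Every vertex has an outgoing half-edge, and is either at least trivalent or a bivalent source.

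The dg properad $\mathsf P=\mathsf{pCY}$ of $d$-dimensional pre-Calabi–Yau algebras is spanned by ribbon quivers. They are oriented by ordering the edges if $d$ is even, and the vertices if $d$ is odd. The differential splits vertices [M2, §2.1].

Let $\mathsf B$ be the quotient of $\mathsf P$ by the quivers that have a source, that is, a vertex with no incoming half-edge. Quesney [Q] identified $\mathsf B$ with $\Omega(\mathsf{BIB}^{¡})$. He works with $d=2$; see [M1, M2] for general $d$. His main theorem gives the surjections
$$\mathsf P\twoheadrightarrow \mathsf B\twoheadrightarrow \mathsf{DPois}_\infty ,$$
and we consider the second one only for $d=2$.

The *loop order* $\ell$ of a quiver is its first Betti number. We grade by the *syzygy degree*
$$j=\sum_v(\operatorname{val}v-3)=m+n+2\ell-2-\#\{\text{vertices}\}.$$
The differential preserves $\ell$ and lowers $j$ by one. Write $\mathsf B(m,n;\ell)$ for the part of arity $(m,n)$ and loop order $\ell$. Then $H_0(\mathsf B)=\mathsf{BIB}$, and Koszulness means that $H_{>0}(\mathsf B)=0$.

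### 1.2 Previous results

- Leray [L] proved that the properad $\mathsf{DPois}$ is Koszul; see also [LV].
- Merkulov [M1] proved by deformation theory that the properad $\mathsf{BIB}$ is not Koszul. In [M2] he found small models of $\mathsf P$ and $\mathsf B$, with four and three generators.
- Kontsevich, Takeda and Vlassopoulos [KTV] related ribbon quivers, with sources allowed, to moduli spaces of surfaces. The description of $H(\mathsf P)$ in §3 is essentially theirs.
- Takeda [T] proved that the dioperad $\mathcal Y$ of [ET] is Koszul. He lists the Koszulness of the properad $\mathcal Y$ and of the dioperad $\mathsf{BIB}$ as unknown.

As far as I know, the higher homology of $\mathsf B$ has not previously been described or located.

### 1.3 New results

Thicken a quiver to a surface, and collapse each boundary circle without legs to an unlabelled interior marked point, called a *puncture*. This gives a compact oriented surface $S$ of genus $g$, with $b\ge1$ boundary circles and $p$ punctures. The legs are marked points on $\partial S$, and $\ell=2g+b+p-1$. Both $\mathsf P$ and $\mathsf B$ split into subcomplexes $\mathsf P(S)$ and $\mathsf B(S)$.

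Let $\operatorname{Mod}(S)$ be the mapping class group that fixes $\partial S$ pointwise and may permute the punctures. Let $\varepsilon$ be the sign of this permutation. A boundary circle is *mixed* if it carries both an input and an output. Put $\eta(S)=1$ if $g=0$ and all boundary circles are mixed, and $\eta(S)=0$ otherwise.

In the following theorems $m,n\geq1$.

**Theorem A.** The arc complex $K(S)$ defined in §2 has homology only in degree $0$. With $\operatorname{St}(S)=H_0K(S)$, we have for all $j$
$$H_j(\mathsf B(S))\cong H_j\big(\operatorname{Mod}(S);\operatorname{St}(S)\otimes\varepsilon^{d}\big).$$

**Theorem B.** $H_j(\mathsf B(S))=0$ for $j>2g+b-2+\eta(S)$. This bound is attained whenever $\eta(S)=1$. For $g=b=1$ it is attained if and only if $(m,n,p)\ne(1,1,0)$.

**Theorem C.**

1. The map $\Omega(\mathsf{BIB}^{¡})\to\mathsf{BIB}$ is a quasi-isomorphism in arity $(m,n)$ and loop order $\ell$ if and only if
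$$\ell=0,\qquad\text{or}\qquad \ell=1\text{ and }\min(m,n)=1,\qquad\text{or}\qquad (m,n,\ell)=(1,1,2).$$
2. $H_j\mathsf B(m,n;\ell)=0$ for $j>\ell$. Moreover, $H_\ell\mathsf B(m,n;\ell)\neq0$ if and only if $\min(m,n)>\ell$.

**Theorem D.**

1. For every $\ell\ge1$, the map $H_{\ell-1}\mathsf P(1,\ell;\ell)\to H_{\ell-1}\mathsf B(1,\ell;\ell)$ has rank at least $(\ell-1)!$.
2. For $d=2$, the map $H(\mathsf B)\to H(\mathsf{DPois}_\infty)$ is zero unless $m=1$ and $\ell=0$. In that case both of Quesney's maps induce the identity of the associative operad.

**Corollary E.** The properad $\mathcal Y$ is not Koszul.

The case $\ell=0$ of Theorem C says that the dioperad $\mathsf{BIB}$ is Koszul. Khoroshkin's criterion for dioperads built from cyclic operads [Kh] may also cover that case, so I claim novelty only in positive loop order.

## 2. Arcs

We allow any surface $S$ as above with at least one leg on each boundary circle. Choose a point in each boundary interval between consecutive legs. These points and the punctures are the *base points*; there are $m+n+p$ of them. Put
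$$\chi(S)=2-2g-b,\qquad N=m+n+p-\chi(S)=m+n+\ell-1.$$

We use two kinds of simple arcs, both up to isotopy.

- A *strand* joins an input to an output.
- A *cut* joins two base points, possibly equal, and does not bound a disc without punctures in its interior.

Boundary-parallel arcs are allowed. In particular, each leg is cut off by a *leg cut*, unless $S$ is the unpunctured disc with one leg. That disc has no arcs at all.

In all other cases, give $S$ a hyperbolic metric with geodesic boundary in which the legs and base points are ideal points. Represent arcs by geodesics, so that they are simultaneously in minimal position. Arcs are *disjoint* if they do not cross in the interior of $S$. A *system* is a finite, possibly empty, set of pairwise disjoint arcs.

For a simplicial complex $\mathcal A$, let $\Lambda\mathcal A$ be its augmented oriented chain complex, graded by the number of vertices. Thus $H_i(\Lambda\mathcal A)=\widetilde H_{i-1}(\mathcal A)$. We identify a set of arcs with the simplicial complex of its systems. The shift $[a]$ raises degrees by $a$.

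Given a strand system $\sigma$, pull apart the strand ends at each leg and cut $S$ along $\sigma$. The resulting components are the *faces*. A face is *empty* if it contains no base point.

Call $\sigma$ *confining* if every cut crosses it. Equivalently, every nonempty face is a disc with exactly one base point. Indeed, such a disc contains no cut, and every other nonempty face contains one. A confining system crosses every leg cut, so it meets every leg that has one.

Define
$$K(S)=\big(\Lambda\{\text{strands}\}\,/\,\langle\text{non-confining systems}\rangle\big)[-N].$$
The Euler characteristics of the faces of $\sigma$ add up to $\chi(S)+|\sigma|$. Hence a confining system has degree
$$|\sigma|-N=\sum_{\Phi\text{ empty}}\chi(\Phi).\tag{1}$$

We use the following standard facts.

**(F1)** Take a compact oriented surface with nonempty boundary and finitely many marked points, at least one on each boundary circle. Exclude the unpunctured monogon and bigon. The space of positively weighted systems of non-boundary-parallel arcs that divide the surface into unpunctured polygons is a contractible manifold. Mapping classes act on its orientation by the sign of the permutation of the interior marked points [H2, Ht, P].

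**(F2)** The stabiliser of a system of arcs, each with an end on the boundary, is the mapping class group of the cut surface. Let $R$ be connected and unpunctured, of genus $h$, with $c\ge1$ boundary circles, and not a disc. Then [H2]
$$\operatorname{cd}\operatorname{Mod}(R)=-2\chi(R)+\delta_{h,0}.$$

**(F3)** If $h=0$ and $c\ge2$, then $\operatorname{Mod}(R)$ is the product of $\mathbb Z^{c-1}$ with the pure braid group on $c-1$ strings. Its homology in degree $2c-3$ has dimension $(c-2)!$. If $h=c=1$, then $\operatorname{Mod}(R)$ is the braid group $\mathrm{Br}_3$. The inclusion $\mathbb Z\to \mathrm{Br}_3$ of a nonseparating Dehn twist is a homology isomorphism [A, FM].

In §§3–4 we assume that $m,n\ge1$ and that $S$ is not the unpunctured disc with two legs. For that disc $\mathsf B(S)=K(S)=k$. Write $G=\operatorname{Mod}(S)$ and $e=m+\ell-1$, so that $N=n+e$.

## 3. Quesney's first map as a restriction map

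A *marking* of a graph is an isotopy class of identifications of its surface with $S$. Let $\widetilde{\mathsf P}(S)$ and $\widetilde{\mathsf B}(S)$ be the complexes of marked quivers, oriented by ordering the edges. A connected ribbon graph with labelled legs has no nontrivial automorphism, so these are complexes of free $kG$-modules.

For a connected directed graph there is a canonical isomorphism $\det(\text{vertices})\cong\det(\text{edges})\otimes\det H_1$, compatible with vertex splitting. The group $G$ acts on $\det H_1$ by $\varepsilon$. Therefore
$$\mathsf P(S)=(\widetilde{\mathsf P}(S)\otimes\varepsilon^d)_G,\qquad \mathsf B(S)=(\widetilde{\mathsf B}(S)\otimes\varepsilon^d)_G.\tag{2}$$

Let $\mathcal N$ be the complex of cut systems $C$ such that every input is joined to some output in $S\setminus C$.

**Proposition 1.** There are isomorphisms of $G$-modules $H_j\widetilde{\mathsf B}(S)\cong H_{e+j}(\Lambda\mathcal N)$. The map $H_j\mathsf P(S)\to H_j\mathsf B(S)$ is identified with the map
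$$H_{e+j}(G;\varepsilon^d)\longrightarrow H_{e+j}(G;\Lambda\mathcal N\otimes\varepsilon^d)$$
induced by the inclusion of the empty system.

The distance function in the proof comes from [KTV]. Takeda [T] uses a related decomposition for discs.

*Proof.* Let $\mathcal T$ be the space of marked ribbon graphs $\Gamma$ with all vertices at least trivalent, and with positive lengths on the internal edges and output legs. Each edge or leg is dual to a cut, so we regard the lengths as a function $\lambda$ on cuts. By (F1), $\mathcal T$ is a contractible manifold with orientation character $\varepsilon$. Its dimension is $D=2m+n+3\ell-3$. The group $G$ acts freely and properly discontinuously.

*Step 1: cells.* Let $f$ be the distance in $\Gamma$ to the set of output ends. Insert a bivalent vertex at each local maximum of $f$ inside an edge or output leg, and direct the edges towards decreasing $f$. This gives a marked ribbon quiver $Q$. Its directed paths to outputs are exactly the shortest paths to the set of outputs.

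The points that give a fixed $Q$ form the open convex cone
$$\{f\in\mathbb R_{>0}^{V(Q)}: f(u)>f(v)\text{ for every edge }u\to v\},$$
the lengths being recovered as differences of heights. This cone has codimension $e+j$.

A face of the cone lies in $\mathcal T$ exactly when all heights stay positive and the collapsed edges form a forest. Its facets in $\mathcal T$ are thus the contractions of single edges. The cone is oriented by an ordering of $V(Q)$, and the incidence signs are those of vertex splitting. Hence the compactly supported cellular cochain complex of $\mathcal T$ is $\widetilde{\mathsf P}(S)\otimes\varepsilon$.

*Step 2: sources.* For a cut $y$, let $U_y\subset\mathcal T$ be the set where $\lambda(y)>0$ and no shortest path from an input to the set of outputs uses the edge or leg dual to $y$. This is a union of cells. It is open, because contracting an edge sends directed paths to directed paths.

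A quiver has no source if and only if all its edges and legs lie on directed paths from inputs to outputs. So the complement $Z$ of $U=\bigcup_yU_y$ is the union of the cells without sources. Thus $\widetilde{\mathsf P}\to\widetilde{\mathsf B}$ is restriction of compactly supported cochains to the closed set $Z$.

Poincaré–Alexander duality in $\mathcal T$ gives $H_j\widetilde{\mathsf B}(S)\cong H_{e+j}(\mathcal T,U)$. The same duality in the manifold $\mathcal T/G$ identifies Quesney's map with
$$H_{e+j}(\mathcal T/G;\varepsilon^d)\to H_{e+j}(\mathcal T/G,U/G;\varepsilon^d).$$

*Step 3: the nerve.* Put $U_C=\bigcap_{y\in C}U_y$. If $U_C\neq\emptyset$, then $C\in\mathcal N$.

Conversely, let $C\in\mathcal N$, and let $\mathcal T_C$ be the set where $\lambda>0$ on $C$. It is contractible, by (F1) applied to the pieces of the cut surface. Let $|\lambda|$ be the total length. For $t\in[0,1]$, add $t|\lambda|$ to $\lambda(y)$ for each $y\in C$.

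This homotopy preserves both $\mathcal T_C$ and $U_C$. At $t=1$ it maps $\mathcal T_C$ into $U_C$, because every input has a path to an output that avoids $C$ and has length at most $|\lambda|$. Hence $U_C$ is contractible.

The cover $\{U_y\}$ therefore has nerve $\mathcal N$ and contractible nonempty intersections. Its Mayer–Vietoris double complex gives equivariant, augmentation-preserving quasi-isomorphisms between the chains of $U$ and those of $\mathcal N$. Since $\mathcal T$ is contractible, both assertions follow. ∎

## 4. Proof of Theorem A

The first lemma is Hatcher's surgery argument [Ht], in the dismantling form of [HOP]. Complexes of arcs between two sets of marked points go back to Harer [H1].

**Lemma 2.** Start with either all cuts, or all strands issuing from a given set of inputs. Let $X$ consist of those that are disjoint from a given set of arcs of the other kind. Then $X$ is empty or contractible.

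*Proof.* Fix $\alpha\in X$ and an end $a$ of $\alpha$. For strands, take the input end.

Suppose $\beta\in X$ crosses $\alpha$, and let $x$ be the crossing nearest to $a$ along $\alpha$. Let $s\beta$ be $\alpha[a,x]$ followed by one half of $\beta$. For strands, take the half leading to the output. The result is nontrivial, since crossing geodesics in the hyperbolic plane share no ideal endpoint.

The arc $s\beta$ crosses $\alpha$ fewer times than $\beta$ does. It is disjoint from $\beta$, and from every arc that misses both $\beta$ and $\alpha[a,x]$. In particular $s\beta\in X$.

Every finite subset of $X$ lies in a finite set $W\ni\alpha$ closed under $s$, so it suffices to contract $W$. List the arcs of $W$ that cross $\alpha$ as $\beta_1,\beta_2,\dots$, in the order of their first crossings along $\alpha$. Put $W_t=W\setminus\{\beta_1,\dots,\beta_{t-1}\}$.

For $i\le t$, an arc of $W_t$ that does not cross $\beta_i$ does not cross $s\beta_i$. Apply $s$ to $\beta_t$ repeatedly until the result $\beta'$ lies in $W_t$. Then $\beta'\neq\beta_t$, and the link of $\beta_t$ in $W_t$ is a cone with apex $\beta'$. So $W_t\simeq W_{t+1}$. The last $W_t$ is a cone with apex $\alpha$. ∎

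For a set $F$ of cuts, let $X_F$ be the set of strands disjoint from $F$. Thus $X_\emptyset$ is the set of all strands. Let $\Lambda^{\rm in}X_F$ be the quotient of $\Lambda X_F$ by the systems that miss some input.

**Proposition 3.** The complexes $\Lambda\mathcal N[n]$ and $K(S)[N]$ are equivariantly quasi-isomorphic. Under this equivalence, the inclusion of the empty system corresponds to the quotient map $\Lambda^{\rm in}X_\emptyset\to K(S)[N]$.

*Proof.* Let $C$ be a cut system. If $C\notin\mathcal N$, then $\Lambda^{\rm in}X_C=0$.

Suppose $C\in \mathcal N$. For a set $I$ of inputs, let $X_C^I\subset X_C$ consist of the strands starting in $I$. Inclusion–exclusion gives an exact sequence
$$0\to\Lambda X_C^{\emptyset}\to\bigoplus_{|I|=1}\Lambda X_C^I\to\dots\to\bigoplus_{|I|=n}\Lambda X_C^I\to\Lambda^{\rm in}X_C\to0.$$
The first term is $k$, and the terms with $I\neq\emptyset$ are acyclic by Lemma 2. So the homology of $\Lambda^{\rm in}X_C$ is $k[n]$. A quasi-isomorphism to $k[n]$ sends each system of $n$ strands, ordered by their inputs, to $1$.

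Let $M\subset\Lambda\{\text{cuts}\}\otimes\Lambda^{\rm in}X_\emptyset$ be spanned by the $C\otimes\sigma$ with $C$ disjoint from $\sigma$. This is a bounded double complex. Filtering by $|C|$ shows that the maps just described give a quasi-isomorphism $M\to\Lambda\mathcal N[n]$.

Now filter by $|\sigma|$. By Lemma 2, the augmented complex of cuts disjoint from $\sigma$ is acyclic unless $\sigma$ is confining. So projection onto the terms with $C=\emptyset$ and $\sigma$ confining is a quasi-isomorphism $M\to K(S)[N]$.

Restricting both maps to the subcomplex $C=\emptyset$ proves the last assertion. ∎

**Lemma 4.** $H_jK(S)=0$ for $j>0$.

*Proof.* The non-confining systems form the complex $\mathcal D=\bigcup_yX_{\{y\}}$. Since $X_\emptyset$ is contractible, $H_jK(S)\cong\widetilde H_{N+j-2}(\mathcal D)$.

By Lemma 2 and the nerve theorem, $\mathcal D$ is homotopy equivalent to the poset of nonempty sets $X_F$, where $F$ is a finite nonempty set of cuts. The cuts in $F$ may cross each other. It suffices to show that a chain in this poset has at most $N-1$ elements.

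Let $S^\circ$ be $S$ minus its base points. Let $\pi_F$ be the fundamental group of the space obtained from $S^\circ\setminus\bigcup F$ by identifying all legs to one point, based at that point. The group $\pi_\emptyset$ is free of rank $N$.

Adding one cut to $F$ cuts the remaining surface along finitely many disjoint lines. Regluing them amounts, up to homotopy, to attaching $1$-cells. By van Kampen's theorem, $\pi_{F'}$ is a free factor of $\pi_F$ whenever $F\subset F'$.

Given a cut $y$, complete it to a triangulation with dual graph $\Gamma$. The subgroup $\pi_{\{y\}}$ consists of the reduced loops in $\Gamma/\{\text{leg ends}\}$ that avoid the edge dual to $y$. This graph has no univalent vertex, so $\pi_{\{y\}}\neq\pi_\emptyset$.

A geodesic strand gives a reduced loop, and this loop uses that edge exactly when the strand crosses $y$. Hence a strand lies in $X_F$ if and only if its class lies in $\pi_F$.

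Now let $X_{F_1}\supsetneq\dots\supsetneq X_{F_t}\ne\emptyset$ be a chain. Replacing the $F_i$ by their successive unions, assume that they increase. Every strand crosses a leg cut, so there is $F_{t+1}\supset F_t$ with $X_{F_{t+1}}\ne X_{F_t}$. Then
$$\pi_\emptyset\supsetneq\pi_{F_1}\supsetneq\dots\supsetneq\pi_{F_{t+1}}.$$
A proper free factor has smaller rank, so $t+1\le N$. ∎

*Proof of Theorem A.* Propositions 1 and 3 give $H_j\widetilde{\mathsf B}(S)\cong H_jK(S)$. The left side vanishes for $j<0$, and the right side vanishes for $j>0$. So $\widetilde{\mathsf B}(S)$ is a free $kG$-resolution of $\operatorname{St}(S)$. Now apply (2). ∎

## 5. The vanishing bound

We now allow disconnected surfaces. For these, $K$ is the tensor product over the components, $\operatorname{Mod}$ is the product, and $\chi$, $N$, $\eta$ are additive.

For the unpunctured disc with one leg we have $K=k$, and we set $\eta=1$. Every other connected surface whose legs are all of one kind has $K=0$.

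Suppose $S$ is connected and has a mixed circle. Fix a base point $v$ lying between an input and an output. We use two ways of cutting $S$. In both, base points on the new surface are chosen as in §2.

**Type I.** Let $y$ be a cut from $v$ to another base point, and let $S_y$ be $S$ cut along $y$. If $y$ ends at a puncture, this just removes the puncture. We have $N(S_y)=N-1$, and the stabiliser of $y$ is $\operatorname{Mod}(S_y)$.

**Type II.** Let $R$ be an isotopy class of connected unpunctured subsurfaces meeting $\partial S$ in a small interval around $v$. We require that $R$ is not a disc and that every component of its complement contains legs. Suppose $R$ has genus $h$ and $c$ boundary circles. Form $S_R$ by removing $R$ and collapsing the $c-1$ new boundary circles to punctures.

The surface $S_R$ has at most $c$ components, and its circles carry the same legs as those of $S$. Moreover,
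$$\chi(S)=\chi(R)+\chi(S_R)-c,\qquad N(S_R)=N-1+\chi(R)<N.\tag{3}$$

**Lemma 5.** $K(S)$ is equivariantly quasi-isomorphic to a direct sum $L^{\rm I}\oplus L^{\rm II}$ with the following properties.

1. $L^{\rm I}=\bigoplus_yK(S_y)$.
2. $L^{\rm II}$ has a finite invariant filtration by $b_1(R)$, in which larger values form subcomplexes. Its associated graded is $\bigoplus_RK(S_R)[\chi(R)]$.

If $K(S_R)\neq0$, the stabiliser $G_R$ maps to $\operatorname{Mod}(S_R)$ with kernel $\operatorname{Mod}(R)$.

*Proof.* Let $\alpha$ be the boundary-parallel strand that cuts off $v$. It is fixed by $G$ and disjoint from all strands.

Among the systems $\tau\not\ni\alpha$, let $A'$ be spanned by those with $\tau\cup\alpha$ confining, and $A$ by those with $\tau$ confining. Then $K(S)[N]$ is the cone of the surjection $A'\to A$. So $K(S)$ is quasi-isomorphic to the kernel $L$ of this surjection, where $\tau$ is given the degree of $\tau\cup\alpha$ in $K(S)$.

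Let $\Phi$ be the face of $\tau$ containing $v$. Adding $\alpha$ just cuts a small disc around $v$ off $\Phi$. Thus $\tau$ is a basis element of $L$ exactly when every other nonempty face is a disc with one base point, and one of the following holds.

- **(I)** $\Phi$ is a disc with exactly one further base point. Let $y$ be the cut in $\Phi$ joining $v$ to that point.
- **(II)** $\Phi$ is not a disc and has no further base point. Let $R$ be a slightly shrunken copy of $\Phi$, still attached to $\partial S$ near $v$.

The systems with a given $y$ or $R$ are precisely the confining systems of $S_y$ or $S_R$. Indeed, what remains of $\Phi$ there consists of discs with one base point each, and the other faces are unchanged. Formula (1) gives the degree shifts $0$ and $\chi(R)$.

Now delete a strand from $\tau$. If the strand does not border $\Phi$, or separates $\Phi$ from an empty disc, then $y$ or $R$ is unchanged. In every other case $\Phi$ gains a base point or its first Betti number increases. For type I the result is then zero in $L$. For type II it is zero, or of type II with larger $b_1(R)$. This proves (1) and (2).

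Finally, choose $\tau$ belonging to $R$. The kernel of $G_R\to\operatorname{Mod}(S_R)$ fixes $\tau$. By (F2), the stabiliser of $\tau$ is the product of the mapping class groups of its faces. On this product the map forgets exactly the factor $\operatorname{Mod}(\Phi)=\operatorname{Mod}(R)$. ∎

For a bounded complex $C$ of $kG$-modules, put
$$\operatorname{fd}_G C=\sup\{j: H_j(G;C\otimes M)\ne0\text{ for some }kG\text{-module }M\}.$$
Shapiro's lemma, long exact sequences and the Hochschild–Serre spectral sequence give the following rules.

- Induction, and restriction to subgroups, do not increase $\operatorname{fd}$.
- For a finite filtration, $\operatorname{fd}$ is at most its maximum on the graded pieces.
- $\operatorname{fd}$ is subadditive under external tensor products.
- Pulling back along a homomorphism with kernel $H$ increases $\operatorname{fd}$ by at most $\operatorname{cd}H$.

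**Proposition 6.** $\operatorname{fd}_{\operatorname{Mod}(S)}K(S)\le r(S):=-\chi(S)+\eta(S)$.

*Proof.* We induct on $N$. We may assume that $S$ is connected and has legs of both kinds.

*Case 1: no circle is mixed.* Let $\sigma$ be confining, and let $s(\Phi)$ be the number of strand sides of a face $\Phi$. Then
$$-\chi(S)=\sum_\Phi\big(s(\Phi)/2-\chi(\Phi)\big).$$
Each boundary circle of a face alternates between input circles and output circles of $S$. So it has a positive even number of strand sides.

The summand of a nonempty face is therefore at least $0$. An empty disc has $s\geq4$, since distinct strands are not isotopic, so its summand is at least $1$. By (F2), the summand of any other empty face is at least $\chi(\Phi)+\operatorname{cd}\operatorname{Mod}(\Phi)$.

Together with (1), this gives $\deg\sigma+\operatorname{cd}G_\sigma\le-\chi(S)$. Filtering $K(S)$ by degree proves the bound.

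*Case 2: some circle is mixed.* We bound the pieces of Lemma 5.

For type I it suffices to show $r(S_y)\le r(S)$. If $y$ ends at a puncture, the two numbers are equal. Otherwise $\chi(S_y)=\chi(S)+1$ and $\eta(S_y)\le2$. If $\eta(S_y)=2$, then $y$ separates $S$ into two planar pieces and all circles not meeting $y$ are mixed. The circle through $v$ is also mixed, so $\eta(S)=1$. The inequality follows.

For type II, induction, (F2) and (3) bound the piece belonging to the orbit of $R$ by
$$\chi(R)+\operatorname{cd}\operatorname{Mod}(R)+r(S_R)=-\chi(S)+\delta_{h,0}+\eta(S_R)-c.$$
This is at most $-\chi(S)+1$. Equality requires that $h=0$ and that $S_R$ has $c$ components, each with $\eta=1$. None of them is an unpunctured disc with one leg, because each has a puncture or contains the circle through $v$. In that case $S$ is planar with all circles mixed, so $\eta(S)=1$. ∎

With Theorem A, this proves the vanishing statement of Theorem B.

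## 6. Nonvanishing, and proof of Theorem C

In this section $\mathbb H_j(C)$ means $H_j(G;C\otimes\varepsilon^d)$. Thus $\mathbb H_j(K(S))=H_j\mathsf B(S)$.

### 6.1 Punctured discs

Let $S$ be a disc with $p$ punctures whose legs spell the cyclic word $w$ in the letters $\mathrm i$ (input) and $\mathrm o$ (output). There are no subsurfaces of type II. By Lemma 5 and induction, $\operatorname{St}(S)$ is a free $kG$-module. Call its rank $\beta(w,p)$.

For unmixed $w$, the rank is $1$ if $|w|=1$ and $p=0$, and is $0$ otherwise. For mixed $w$, read the word starting at $v$. Counting orbits of cuts $y$ gives
$$\beta(w,p)=\beta(w,p-1)+\sum_{w=w_1w_2}\ \sum_{p_1+p_2=p}\beta(w_1,p_1)\,\beta(w_2,p_2),\tag{4}$$
where $w_1,w_2$ are nonempty and $\beta(w,-1)=0$.

Thus $\beta(\mathrm{io},p)=1$. If $w$ is mixed and $|w|\ge3$, then deleting either its first or its last letter leaves a mixed word. Induction gives
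$$\beta(w,p)\ge1\ \text{ for mixed }w,\qquad \beta(w,p+1)>\beta(w,p)\ \text{ if moreover }|w|\ge3.\tag{5}$$

### 6.2 Planar surfaces with all circles mixed

We show that $H_{b-1}\mathsf B(S)\neq0$. For $b=1$ this follows from (5), so let $b\geq2$.

Every $R$ is planar with $c\le b$, and some $R$ has $c=b$. The terms with $c=b$ form a subcomplex $L'\subset L^{\rm II}$. By the proof of Proposition 6, the quotient has $\operatorname{fd}\le b-1$. So $\mathbb H_{b-1}(L')$ injects into $H_{b-1}\mathsf B(S)$.

If $c=b$, then $S_R$ is a union of possibly punctured discs with mixed words. By §6.1, $\operatorname{St}(S_R)$ is a nonzero free module over the subgroup $G_R/\operatorname{Mod}(R)$ of $\operatorname{Mod}(S_R)$. Since $\chi(R)=2-b$, the orbit of $R$ contributes
$$\Big(\operatorname{St}(S_R)\otimes H_{2b-3}(\operatorname{Mod}(R);k)\otimes\varepsilon^d\Big)_{G_R/\operatorname{Mod}(R)}$$
to $\mathbb H_{b-1}(L')$. This is nonzero by freeness and (F3).

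### 6.3 The torus with one boundary circle

Let $g=b=1$, with mixed word $w$ and $p$ punctures. Here $r(S)=1$.

The surface $S_R$ must be connected. So $R$ is a nonseparating annulus or a one-holed torus, and each kind forms one $G$-orbit. We obtain an exact sequence
$$0\to L_T\to L^{\rm II}\to L_A\to0,$$
where $L_T$ comes from the tori and $L_A$ from the annuli.

For the annulus, $S_R$ is a disc with $p+1$ punctures. The image of $G_R$ in $\operatorname{Mod}(S_R)$ is the subgroup fixing the new puncture, which has index $p+1$. The kernel is $\mathbb Z$. Hence $\dim\mathbb H_1(L_A)=(p+1)\beta(w,p+1)$.

For the torus, $\chi(R)=-1$ and $G_R=\mathrm{Br}_3\times\operatorname{Mod}(S_R)$. By (F3), $\dim\mathbb H_0(L_T)=\beta(w,p)$.

The long exact sequence now gives
$$\dim H_1\mathsf B(S)\ \ge\ (p+1)\beta(w,p+1)-\beta(w,p).$$
By (5) this is positive unless $w=\mathrm{io}$ and $p=0$.

It remains to show that $H_1\mathsf B(S)=0$ in this last case. A separating cut $y$ produces a torus with one leg, so $K(S_y)=0$. A nonseparating cut $y$ produces an annulus with unmixed circles, so $r(S_y)=0$. Thus $\mathbb H_1(L^{\rm I})=0$.

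Let $\alpha'$ be the strand that cuts off the other base point. The complex $L_T$ is spanned by $\{\alpha'\}$. The complex $L_A$ is spanned by one orbit of systems $\{\gamma,\alpha'\}$, with stabiliser generated by a nonseparating Dehn twist. The differential deletes $\gamma$. So $L^{\rm II}$ is, up to sign, the augmentation $k[\mathrm{Br}_3/\mathbb Z]\to k$. By (F3), $\mathbb H_*(L^{\rm II})=0$.

This completes the proof of Theorem B. ∎

### 6.4 Proof of Theorem C

*Part 1.* We go through the possible surfaces.

- If $\ell=0$, then $S$ is a disc and $r(S)=0$.
- If $\ell=1$, then $r(S)=0$ unless $S$ is an annulus with two mixed circles. Such an annulus exists exactly when $m,n\ge2$, and it has $H_1\neq0$ by §6.2.
- If $\ell\ge2$ and $(m,n,\ell)\ne(1,1,2)$, then §6.3 with $p=\ell-2$ gives $H_1\ne0$.
- If $(m,n,\ell)=(1,1,2)$, then $S$ is a twice-punctured disc, a once-punctured annulus with unmixed circles, or an unpunctured one-holed torus. The first two have $r(S)=0$. The third has no higher homology by §6.3.

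*Part 2.* We have $r(S)=\ell-p-1+\eta(S)\le\ell$. Equality holds exactly when $S$ is unpunctured and planar with $\ell+1$ mixed circles. Such a surface exists exactly when $\min(m,n)>\ell$, and it has $H_\ell\neq0$ by §6.2. ∎

## 7. The two surjections on homology

*Proof of Theorem D(1).* Let $S$ be the unpunctured sphere with $\ell+1$ boundary circles, each carrying one leg, of which exactly one is an output. Then $n=e=\ell$ and $\varepsilon$ is trivial. By Proposition 1 and (F3),
$$H_{\ell-1}\mathsf P(S)=H_{2\ell-1}(G;k)$$
has dimension $(\ell-1)!$. We show that it injects into $H_{\ell-1}\mathsf B(S)$.

By Propositions 1 and 3, it suffices to show that $H_{3\ell-1}(G;J)=0$, where $J$ is the kernel of $\Lambda^{\rm in}X_\emptyset\to K(S)[N]$. The complex $J$ is spanned by the non-confining systems $\sigma$ that meet every input.

Every strand ends at the unique output, so $\sigma\cup\partial S$ is connected. As $S$ is planar, all faces are discs. Hence $G_\sigma$ is trivial, and there are $|\sigma|-\ell+1$ faces.

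Since $\sigma$ is not confining, two of the $\ell+1$ base points share a face. So at most $\ell$ faces are nonempty. As in Case 1 of Proposition 6, every face has at least two strand sides, and every empty face has at least four. Therefore
$$2|\sigma|\ge4(|\sigma|-\ell+1)-2\ell,$$
that is, $|\sigma|\le3\ell-2$. Thus $J$ is a complex of free $kG$-modules that vanishes in degree $3\ell-1$. ∎

*Proof of Theorem D(2).* By Leray's theorem, $H(\mathsf{DPois}_\infty)=\mathsf{DPois}$. This properad is generated by the product, with $j=0$, and the double bracket, with $j=1$.

In any quiver, $\sum_v(\#\text{outputs of }v-1)=m+\ell-1$. So a monomial in these generators contains $m+\ell-1$ double brackets, and $\mathsf{DPois}(m,n;\ell)$ lies in degree $j=m+\ell-1$.

Quesney's map preserves $j$ and $\ell$. By Theorem C(2), $H_{m+\ell-1}\mathsf B(m,n;\ell)\neq0$ forces first $m=1$ and then $\ell=0$. For $m=1$ and $\ell=0$, all three complexes are the $A_\infty$ operad and both maps are the identity. ∎

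*Proof of Corollary E.* The quadratic properad $\mathcal Y$ is generated by the three trivalent corollas that have an output. By [ET], its Koszul dual has no part of positive loop order. Its cobar construction $\mathcal Y_\infty$ is the quotient of $\mathsf P$ by the bivalent source; see also [T, §1]. The syzygy degree of $\mathcal Y_\infty$ is therefore $j$.

Quesney's map factors as $\mathsf P\to\mathcal Y_\infty\to\mathsf B$. By Theorem D(1),
$$\dim H_{\ell-1}\mathcal Y_\infty(1,\ell;\ell)\ge(\ell-1)!\qquad\text{for all }\ell\geq 1.$$
So $\mathcal Y_\infty$ has nonzero homology in every positive syzygy degree. ∎

## References

[A] V. I. Arnold, *The cohomology ring of the colored braid group*, Math. Notes 5 (1969).

[ET] C. Emprin, A. Takeda, *Properadic coformality of spheres*, arXiv:2503.04297.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

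[H1] J. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985).

[H2] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).

[Ht] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).

[HOP] S. Hensel, D. Osajda, P. Przytycki, *Realisation and dismantlability*, Geom. Topol. 18 (2014).

[Kh] A. Khoroshkin, *Input/output coloring and Gröbner basis for dioperads*, arXiv:2602.20069.

[KTV] M. Kontsevich, A. Takeda, Y. Vlassopoulos, *Pre-Calabi–Yau algebras and topological quantum field theories*, arXiv:2112.14667.

[L] J. Leray, *Protoperads II: Koszul duality*, J. Éc. polytech. Math. 7 (2020).

[LV] J. Leray, B. Vallette, *Pre-Calabi–Yau algebras and homotopy double Poisson gebras*, arXiv:2203.05062.

[M1] S. Merkulov, *A complex of ribbon quivers and $\mathcal M_{g,m}$*, arXiv:2503.02020.

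[M2] S. Merkulov, *On dg properads of pre-CY algebras*, arXiv:2607.10290.

[P] R. Penner, *Decorated Teichmüller Theory*, European Mathematical Society, 2012.

[Q] A. Quesney, *Balanced infinitesimal bialgebras, double Poisson gebras and pre-Calabi–Yau algebras*, arXiv:2312.14893.

[T] A. Takeda, *Koszulity of a certain dioperad*, arXiv:2511.02829.
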